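\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}[1]{\mathtt{#1}}
\newcommand{\true}{\s{true}}
\newcommand{\false}{\s{false}}
\newcommand{\bool}{\s{bool}}
\newcommand{\str}{\s{string}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\TIME}{\mathrm{TIME}}
\newcommand{\NLT}{\mathrm{NLT}}
\newcommand{\Ded}{\mathrm{Ded}}
\newcommand{\Ring}{\mathrm{Ring}}
\newcommand{\IF}{\mathbf{if}\ }
\newcommand{\THEN}{\ \mathbf{then}\ }
\newcommand{\ELSE}{\ \mathbf{else}\ }

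\title{Exact Time Bounds for Higher-Order Cons-Free Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A left-linear constructor rewriting system is cons-free if its rules may inspect data but never build it. Kop and Simonsen proved that, under unrestricted evaluation, such systems of type order $k$ accept exactly the sets in $\mathrm{E}^k\TIME$. Their upper and lower bounds meet only after taking the union over all systems of order $k$.

We give matching bounds for every choice of argument types. Let $M(n)$ be the number of tuples of monotone functionals that the unevaluated arguments of a function symbol can range over, on inputs of length $n$. We prove that the systems with these argument types accept exactly the sets decidable on a random-access machine in time $M(n)\cdot(n+\log M(n))^{O(1)}$. This implies the theorem of Kop and Simonsen and splits each of its levels into a strict hierarchy. At order one, $a$ unevaluated string arguments give exactly time $2^{an}n^{O(1)}$. At order $k\ge2$, allowing $w\ge1$ string arguments in first-order argument types gives exactly $\TIME(\exp_2^{k-1}(O(\sqrt n\,2^{wn})))$.

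We also consider their conjecture that innermost evaluation yields the exponential time hierarchy. When innermost reduction includes reduction under binders, second-order cons-free systems turn out to accept every recursively enumerable set.
\end{abstract}

\section{Introduction}

Jones~\cite{Jones} showed that a purely syntactic ban on building data turns a functional language into a description of a complexity class. His \emph{cons-free} programs capture P at first order, and gain one exponential with each further type order. De Carvalho and Simonsen~\cite{CS} carried the idea over to first-order term rewriting, where rules may overlap and no evaluation order is fixed. Under a linearity restriction they again obtained P; see also~\cite{Kop}.

Kop and Simonsen~\cite{KS16} removed that restriction and admitted higher types. Their main theorem states that cons-free systems of order $k\ge1$ accept precisely the sets in $\mathrm{E}^k\TIME=\bigcup_a\TIME(\exp_2^k(an))$. The gain over Jones' language comes from passing an unevaluated term as a representation of the set of its results. The journal version~\cite{KS17} proves the same theorem for applicative systems, and~\cite{KS17b} treats non-deterministic call-by-value programs.

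This characterization leaves a wide gap for any particular signature. The upper bound in~\cite{KS16} tabulates all functions on sets of data, and takes time polynomial in the size of the table, with a degree that depends on the rules. The lower bound spends two terms on each block of $n$ bits and stores a time and a tape position simultaneously. The constant $a$ at the top of the tower is thus not determined.

We address two questions: (i) what exactly can be accepted with a \emph{given} list of argument types, and (ii) what becomes of the theorem under innermost evaluation?

For (i), we interpret each type $\sigma$ as a finite lattice $D_\sigma$ of monotone functionals. Symbols with unevaluated arguments of types $\sigma_1,\dots,\sigma_a$ then give exactly nearly linear random-access time in $|D_{\sigma_1}|\cdots|D_{\sigma_a}|$ (Theorem~\ref{thm:main}). This holds at all orders and for all simple types, and the bound is unconditionally optimal up to the polylogarithmic factor (Corollary~\ref{cor:optimal}). The theorem of~\cite{KS16} follows by taking unions. The main step is to show that a cons-free system can count through \emph{all} of $D_\sigma$ using a \emph{single} argument of type $\sigma$, although such an argument admits only positive tests.

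For (ii), the hierarchy $\mathrm{P}\subseteq\mathrm{EXPTIME}\subseteq\cdots$ was conjectured in~\cite[Section~7]{KS16}. For the binder-free systems of~\cite{KS17}, it is already known that innermost reduction gives ELEMENTARY at every order above one~\cite{KS17,KS17b}. We show that the original systems, which have binders, become Turing complete at order two (Theorem~\ref{thm:innermost}).

Several ingredients are borrowed. Counting modules and the simulation of machines by recursion on time come from~\cite{Jones,KS16}. Certifying non-membership by a known cardinality is the idea of Immerman~\cite{Imm} and Szelepcs\'enyi~\cite{Sze}, and our enumeration of a lattice is a form of Ganter's algorithm~\cite{Ganter}. The treatment of memory amounts to a persistent trie~\cite{DSST}. Recursion schemes for linear random-access time were studied by Grandjean and Schwentick~\cite{GrS}.

\section{Preliminaries}

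\subsection{Computational complexity}

Inputs are strings $x\in\{0,1\}^+$ of length $n$, and logarithms have base two. Put $\exp_2^0(n)=n$ and $\exp_2^{k+1}(n)=2^{\exp_2^k(n)}$. We write $\TIME(f)$ for deterministic multi-tape Turing time $O(f)$.

Bounds that are exact up to logarithmic factors need random access. A \emph{random-access machine} (RAM) here is a deterministic Turing machine with a memory and one right-infinite work tape, which initially holds $x$ in cells $0,\dots,n-1$. Each tape symbol $c$ carries a bit $\alpha(c)$, which is $0$ for the blank. The sequence of these bits along the tape is the current \emph{address}. The memory holds one bit for each address, initially $0$.

The transition function $\delta$ receives the state, the scanned symbol and the bit at the current address. It returns a state, a symbol, a head move in $\{-1,0,1\}$ and a bit. That bit is stored at the current address before the tape changes. The head never moves left of cell $0$, and in the states $\s{accept}$ and $\s{reject}$ a transition changes nothing.

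\begin{definition}
For a function $M\ge1$, let $L_M(n)=n+2+\log M(n)$. The class $\NLT(M)$ consists of the sets decided, for some constant $c$, by a RAM that halts within $M(n)L_M(n)^c$ steps and uses at most $L_M(n)^c$ cells of its work tape.
\end{definition}

This is nearly linear time in the sense of Gurevich and Shelah~\cite{GS}, measured against $M$. Equivalently, one may use an ordinary word RAM with words of $L_M^{O(1)}$ bits, since words can be stored bitwise in memory and processed on the work tape. By storing tapes in memory, or memory on a tape, we get
\begin{equation}\label{eq:ram}
\TIME(M)\subseteq\NLT(M)\subseteq\textstyle\bigcup_c\TIME(M^2L_M^c).
\end{equation}

Let $\Ded(m)$ be the number of monotone Boolean functions of $m$ variables. Kleitman~\cite{Kleitman} proved that $\log\Ded(m)\sim\binom{m}{\lfloor m/2\rfloor}$, so $\log\Ded(m)=\Theta(2^m/\sqrt m)$.

\subsection{Higher-order rewriting}

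We use the algebraic functional systems (AFSs) of~\cite{KS16}. Types are built from \emph{sorts} using $\Rightarrow$, so each has the form $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_m\Rightarrow\iota$ with $\iota$ a sort. Its order is $0$ if $m=0$, and otherwise one more than the largest order of a $\sigma_i$. The \emph{inner types} of $\sigma$ are the $\sigma_i$ and, recursively, their inner types.

A function symbol takes a fixed list of typed arguments and returns a sort. It is either a \emph{constructor} or a \emph{defined symbol}. Terms are the well-typed expressions built from variables by $s\cdot t$, $\lambda y.s$ and $f(s_1,\dots,s_r)$. A \emph{pattern} is built from variables and constructors only, and a \emph{data term} is a pattern without variables.

A \emph{rule} has the form $f(\ell_1,\dots,\ell_r)\to t$. Here $f$ is defined, the $\ell_i$ are patterns, and no variable occurs twice on the left. The term $t$ is $\beta$-normal, has the sort of the left-hand side, and has all its free variables on the left. An AFS has finitely many symbols and rules. Its \emph{order} is one more than the largest order of an argument type of a symbol. A step $\to$ applies a rule or $\beta$-reduction anywhere in a term.

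Inputs are encoded as data terms $\overline x$ using $\s0,\s1:[\str]\Rightarrow\str$ and $\rhd:\str$. An AFS \emph{accepts} the set of those $x$ for which $\s{decide}(\overline x)\to^*\true$.

\section{Cons-free rewriting}

\begin{definition}[\cite{KS16}]
An AFS is \emph{cons-free} if, in each rule, every constructor-headed subterm of the right-hand side is a data term or a subterm of the left-hand side.
\end{definition}

All AFSs below are cons-free. Exact bounds depend on the amount of data available, so we fix once and for all a finite set of sorts, including $\str$ and $\bool$, and a finite set of constructors. These are $\s0$, $\s1$ and some constants, including $\rhd,\true,\false$ and at least one of each sort. We take the data terms in right-hand sides to be constants.

For an input $x$, let $\B$ consist of the constants and the subterms of $\overline x$, and let $\B_\iota$ be its elements of sort $\iota$. A term is \emph{$\B$-safe} if all its constructor-headed subterms lie in $\B$. Reduction preserves $\B$-safety~\cite[Section~3.1]{KS16}.

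\begin{remark}\label{rem:general}
The convention makes each $|\B_\iota|$ a function of $n$ alone. Our upper bound does not depend on it. For an arbitrary cons-free AFS, discard the constructors with functional arguments, as justified in~\cite[Section~3.1]{KS16}, and add to $\B$ the $O(1)$ data terms occurring in right-hand sides. The proofs then apply unchanged.
\end{remark}

\subsection{The monotone model}

Let $D_\iota$ be the power set of $\B_\iota$. Let $D_{\sigma\Rightarrow\tau}$ be the set of \emph{monotone} maps $D_\sigma\to D_\tau$, ordered pointwise. For $\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_m\Rightarrow\iota$, the set of \emph{points} of $\sigma$ is
\[
P_\sigma=D_{\sigma_1}\times\dots\times D_{\sigma_m}\times\B_\iota .
\]
It carries the product order $\sqsubseteq$, in which $\B_\iota$ is discrete. We identify $U\in D_\sigma$ with $\{(\vec u,b)\mid b\in U(u_1)\cdots(u_m)\}$. Then $D_\sigma$ is the set of upward closed subsets of $P_\sigma$, ordered by inclusion.

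An \emph{interpretation} $J$ assigns to each defined symbol $f$, with argument types $\sigma_1,\dots,\sigma_r$ and result sort $\iota$, a monotone map $J_f:D_{\sigma_1}\times\dots\times D_{\sigma_r}\to D_\iota$. Given also a valuation $\eta$ of its free variables, a $\B$-safe term $t$ has a value $\sem t_{J,\eta}$. A data term $b$ has value $\{b\}$, the symbol $f$ is read as $J_f$, and variables, application and abstraction have their usual meaning. The value is monotone in $J$ and $\eta$.

A \emph{match} of a rule $f(\vec\ell)\to t$ with a tuple $\vec A$ is a substitution $\gamma$ for the variables of the non-variable $\ell_i$, such that $\ell_i\gamma\in A_i$ for all those $i$. Let $\eta$ send each $\ell_i$ that is a variable to $A_i$. The term $t\gamma$ is $\B$-safe by cons-freeness. Define
\[
\Phi(J)_f(\vec A)=\bigcup\{\sem{t\gamma}_{J,\eta}\mid f(\vec\ell)\to t\text{ is a rule and $\gamma$ is a match of it with }\vec A\}.
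\]
The operator $\Phi$ is monotone on a finite lattice. Let $J^*$ be its least fixed point. Values are taken in $J^*$ unless stated otherwise.

The next lemma is the monotone counterpart of the correctness theorem in~\cite[Section~5]{KS16}. We prove it by a standard logical relation, as in~\cite{Plotkin}.

\begin{lemma}\label{lem:adequate}
Let $t$ be a closed $\B$-safe term whose type is a sort, and let $b$ be a data term. Then $t\to^*b$ if and only if $b\in\sem t$.
\end{lemma}

\begin{proof}
A $\beta$-step preserves values. In a rule step between $\B$-safe terms, each non-variable pattern is instantiated to an element of $\B$. This gives a match, so the value of the contractum is one of the sets in the union defining $\Phi(J^*)=J^*$. As contexts are monotone, no step enlarges the value. Hence $t\to^*b$ implies $b\in\sem t$.

Conversely, define a relation $A\prec t$ between values and closed terms. At a sort it says that $t\to^*b$ for all $b\in A$. At an arrow type it says that $A(A')\prec t\cdot t'$ whenever $A'\prec t'$. By induction on types, $t\to t'$ and $A\prec t'$ imply $A\prec t$.

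Call $J$ \emph{sound} if $J_f(\vec A)\prec f(\vec t\,)$ whenever $A_i\prec t_i$ for all $i$. For sound $J$, induction on $t$ gives $\sem t_{J,\eta}\prec t\theta$ whenever $\eta(y)\prec\theta(y)$ for all free variables $y$ of $t$.

The empty interpretation is sound. Let $J$ be sound and $A_i\prec t_i$, and let $b\in\Phi(J)_f(\vec A)$ arise from $f(\vec\ell)\to t$ and $\gamma$. For non-variable $\ell_i$ we have $t_i\to^*\ell_i\gamma$. Let $\theta$ send each remaining $\ell_i$ to $t_i$. By left-linearity $f(\vec t\,)\to^*t\gamma\theta$, and $t\gamma\theta\to^*b$ by the previous paragraph. So $\Phi(J)$ is sound, and by iteration $J^*$ is sound.
\end{proof}

\begin{lemma}\label{lem:size}
For each fixed type $\sigma$ we have $\log|D_\sigma|\le|P_\sigma|<|D_\sigma|$ and $|P_\sigma|=O(\log^2|D_\sigma|)$. Moreover, $|D_\tau|\le|P_\sigma|$ for every inner type $\tau$ of $\sigma$.
\end{lemma}

\begin{proof}
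Elements of $D_\sigma$ are subsets of $P_\sigma$, and they include the empty set and the upward closure of each point. This gives the first claim. The last follows by induction from $|P_{\sigma_i}|<|D_{\sigma_i}|\le|P_\sigma|$.

For the remaining claim, use induction on $\sigma$ and put $p=|P_\sigma|$. The map $(\vec u,b)\mapsto\sum_i|u_i|$ takes at most $h=1+\sum_i|P_{\sigma_i}|$ values, and its fibres are antichains. So some antichain has at least $p/h$ points. Its subsets have distinct upward closures, whence $\log|D_\sigma|\ge p/h$. The induction hypothesis gives $h=O(1+\log^2p)=O(\sqrt p)$. Thus $\log|D_\sigma|=\Omega(\sqrt p)$.
\end{proof}

\subsection{Profiles}

An argument position of a defined symbol $f$ is \emph{strict} if its type is a sort and every rule for $f$ has a non-variable pattern there. Otherwise it is \emph{lazy}. A match uses just one element of the set at a strict position. Hence every $\Phi(J)$, and in particular $J^*$, is \emph{additive}: its value on a set in a strict position is the union of its values on the singleton subsets.

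\begin{definition}
A \emph{profile} $\Pi$ is a finite non-empty set of finite lists of types. Its \emph{size} is
\[
M_\Pi(n)=\max_{(\sigma_1,\dots,\sigma_a)\in\Pi}|D_{\sigma_1}|\cdots|D_{\sigma_a}|.
\]
The inner types of the types in these lists are called \emph{minor}. A list of types \emph{fits} $\Pi$ if, once its minor types are deleted, it is a sub-multiset of a list in $\Pi$. An AFS \emph{has profile} $\Pi$ if, for each defined symbol, the list of types of its lazy arguments fits $\Pi$.
\end{definition}

We write $\sigma^a$ for the profile whose only list consists of $a$ copies of $\sigma$. Every AFS $\R$ has a profile, namely the set of lists of lazy argument types of its defined symbols. We write $M_\R$ for the size of that profile. If $\R$ has profile $\Pi$, then Lemma~\ref{lem:size} gives $M_\R\le M_\Pi L_{M_\Pi}^{O(1)}$, and therefore
\begin{equation}\label{eq:profile}
\NLT(M_\R)\subseteq\NLT(M_\Pi).
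\end{equation}

\begin{example}\label{ex:sizes}
Suppose the only constants are $\rhd,\true,\false$. Then $\str^a$ has size $2^{a(n+1)}$. The profile $(\str\Rightarrow\bool)^a$ has size $\Ded(n+1)^{2a}$, and it allows any number of lazy strings, since $\str$ is minor.
\end{example}

\section{Simulating random-access machines}

Fix a profile $\Pi$. We shall show that every set in $\NLT(M_\Pi)$ is accepted by an AFS with this profile. By Lemma~\ref{lem:adequate}, we may reason about values instead of reductions.

Every defined symbol in this section has a strict argument $cs$ that holds the input; except for $\s{decide}$, we omit it. We also use two abbreviations.
\begin{itemize}
\item A variable $z$ in a position meant to be strict stands for one rule per possible shape of $z$. That is, $z$ is replaced on both sides by each constant of its sort and, for strings, by $\s0(z')$ and $\s1(z')$. This respects cons-freeness, and on the argument $\{b\}$ it has the effect of binding $z$ to $\{b\}$.
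\item A \emph{guarded rule} $f(\vec z)\to t\Leftarrow g_1,\dots,g_j$ stands for the rules $f(\vec z)\to f'(g_1,\dots,g_j,\vec z)$ and $f'(\true,\dots,\true,\vec z)\to t$, with $f'$ fresh. It contributes $\sem t$ if every $\sem{g_i}$ contains $\true$, and nothing otherwise. The symbols $f$ and $f'$ have the same lazy arguments.
\end{itemize}

\subsection{Recursive definitions}

\begin{definition}
A \emph{coded set} $X$ has a fixed list of \emph{slots}. Each slot is either strict, with a sort as its type, or lazy, with a type that is minor or belongs to a list in $\Pi$. For each input, $X$ specifies a finite set and a \emph{code} for each element. A code consists of one value per slot, and is a singleton in each strict slot. We say that $X$ \emph{fits} if the types of its lazy slots fit $\Pi$, and that $X$ is \emph{light} if they are all minor.

A partial function $h:X\to Y$ is \emph{definable} if there are an AFS with profile $\Pi$ and a term for each slot of $Y$ with the following properties. The terms contain no constructors except constants. Their free variables are $cs$ and one variable for each slot of $X$. They evaluate to the code of $h(v)$ whenever $cs$ is bound to $\{\overline x\}$ and the other variables to the code of an element $v$ of the domain of $h$.
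\end{definition}

Products of coded sets are coded by concatenation. A product of a fitting set and a light set fits. Each $\B_\iota$ is coded by one strict slot, and all Boolean functions are definable by pattern matching. Definable functions compose by substitution followed by $\beta$-normalization. Composition introduces no symbols, so it never violates the profile.

\begin{lemma}\label{lem:rec}
Consider finitely many equations $h_i(v)=e_i$, where $v$ ranges over a fitting coded set $X_i$. Let the $e_i$ be built from the components of $v$ using tuples, definable functions, the $h_j$ and conditionals. Then the partial functions computed by call-by-value evaluation of the equations are definable.
\end{lemma}

\begin{proof}
By naming subexpressions as new functions of $v$, we may assume that each equation reads $h(v)=\IF e_0\THEN e_1\ELSE e_2$, with no further conditionals.

For each slot $j$ of the result, of type $\tau_1\Rightarrow\dots\Rightarrow\tau_m\Rightarrow\iota$, introduce a symbol $h^j(\vec z,\vec y)$. The $\vec z$ are the slots of $v$, and $y_i$ is lazy of type $\tau_i$. The $\tau_i$ are minor, so this respects the profile. Represent $h$ by the terms $\lambda\vec y.h^j(\vec z,\vec y)$. By composition, each $e_i$ is then represented by terms $e_i^j$. Add the rules
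\[
h^j(\vec z,\vec y)\to e_1^j\cdot\vec y\ \Leftarrow\ e_0,
\qquad
h^j(\vec z,\vec y)\to e_2^j\cdot\vec y\ \Leftarrow\ \s{not}(e_0),
\]
with their right-hand sides $\beta$-normalized.

Now use induction on the evaluation of $h(v)$. The value of $e_0$ is the correct singleton, so exactly one rule contributes. For all values of $\vec y$, it contributes the $j$th component of the code of $h(v)$, applied to $\vec y$.
\end{proof}

\subsection{Counting}

A \emph{counter} is a coded set whose elements are numbered consecutively from $0$, such that the first element, the last element, the test $v=0$ and the predecessor of $v>0$ are definable. We identify elements with their numbers.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $\B_\iota$ is a light counter.
\item A product of counters that fits is a counter under the lexicographic numbering.
\item Equality, comparison and successor are definable on a light counter $Y$. If $X$ fits and $\varphi:X\times Y\to\bool$ is definable, then so are the functions of $v\in X$ that quantify $\varphi(v,p)$ over $p$, find the least $p$ satisfying it, or count such $p$ in a sufficiently large light counter.
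\end{enumerate}
\end{lemma}

\begin{proof}
For (1), list the constants first. For strings, make $\rhd$ the last constant and continue with the non-empty suffixes in order of length, ending with $cs$. Pattern matching defines the zero test and the predecessor.

For (2), the predecessor of $(u,v)$ is $(u,v-1)$ if $v>0$, and $(u-1,\mathit{last})$ otherwise. Lemma~\ref{lem:rec} applies.

For (3), compare two elements by decrementing both. Obtain the other functions by a recursion that runs down from the last element of $Y$. All additional parameters are light, so Lemma~\ref{lem:rec} applies again.
\end{proof}

The following lemma is the core of the lower bound. An unevaluated term can confirm that a point belongs to its value, but cannot deny it. We therefore store the cardinality of the value alongside the term. This needs only light slots.

\begin{lemma}\label{lem:count}
Let $\tau=\tau_1\Rightarrow\dots\Rightarrow\tau_m\Rightarrow\iota$ be minor or belong to a list in $\Pi$. Then $P_\tau$ is a light counter, whose numbering extends $\sqsubseteq$ and on which $\sqsubseteq$ is definable. Moreover, $D_\tau$ can be coded by one lazy slot of type $\tau$, holding the element itself, together with light slots, so that:
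\begin{enumerate}
\item the test $p\in U$, for $p\in P_\tau$ and $U\in D_\tau$, is definable;
\item if $X$ fits and $\varphi:X\times P_\tau\to\bool$ is definable, then $v\mapsto\{p\mid\varphi(v,p)\}$ is definable on those $v$ for which $\varphi(v,\cdot)$ is total and this set is upward closed;
\item $D_\tau$ is a counter whose numbering extends inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\tau$. The $\tau_i$ are minor, so each $D_{\tau_i}$ is a light counter. Hence so is their product $P_\tau$ with $\B_\iota$, and its lexicographic numbering extends $\sqsubseteq$. Inclusion on $D_{\tau_i}$ is definable by quantifying membership tests over $P_{\tau_i}$. Thus $\sqsubseteq$ is definable.

Let $C_\tau=\B_\bool\times P_\tau$. This light counter contains the numbers $0,\dots,|P_\tau|$. The number $|P_\tau|$ is the pair $(1,0)$, and the second projection $\pi$ sends $q<|P_\tau|$ to the point numbered $q$. We code $U\in D_\tau$ by $U$ itself and the code of $|U|\in C_\tau$.

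Say that a term \emph{confirms} a property if its value contains $\true$ exactly when the property holds. Add the rule $\s{same}(z,z')\to(z=z')$, with two strict arguments of sort $\iota$. For a variable $y$ of type $\tau$ and a point $p=(\vec u,b)$, let $\mathit{has}(y,p)$ abbreviate
\[
\s{same}(y\cdot u_1\cdots u_m,\ b),
\]
where $u_i$ denotes the slot that holds the element $u_i$ itself. By additivity, $\mathit{has}(y,p)$ confirms $p\in y$. This does not require the cardinality of $y$.

\emph{(1) Membership.} With $q,j,c$ ranging over $C_\tau$, add
\[
\begin{array}{rcll}
\s{more}(y,p,q,j)&\to&\true&\Leftarrow\ j=0\\
\s{more}(y,p,q,j)&\to&\s{more}(y,p,q-1,j)&\Leftarrow\ q>0\\
\s{more}(y,p,q,j)&\to&\s{more}(y,p,q-1,j-1)&\Leftarrow\ q>0,\ j>0,\ \pi(q-1)\ne p,\\
&&&\phantom{\Leftarrow}\ \ \mathit{has}(y,\pi(q-1))\\[3pt]
\s{mem}(y,c,p)&\to&\true&\Leftarrow\ \mathit{has}(y,p)\\
\s{mem}(y,c,p)&\to&\false&\Leftarrow\ \s{more}(y,p,|P_\tau|,c).
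\end{array}
\]
By induction on $q\le|P_\tau|$, the term $\s{more}(y,p,q,j)$ confirms that at least $j$ of the first $q$ points lie in $y\setminus\{p\}$. When $c=|y|$, we have $|y\setminus\{p\}|\ge c$ if and only if $p\notin y$. So exactly one rule for $\s{mem}$ contributes, and it gives the right answer. Apart from $y$, all arguments are light.

\emph{(2) Comprehension.} For $u\in D_{\tau_i}$, a variable $y$ of type $\tau_i$ and $q\in C_{\tau_i}$, add
\[
\begin{array}{rcll}
\s{sub}_i(u,y,q)&\to&\true&\Leftarrow\ q=0\\
\s{sub}_i(u,y,q)&\to&\s{sub}_i(u,y,q-1)&\Leftarrow\ q>0,\ \pi(q-1)\notin u\\
\s{sub}_i(u,y,q)&\to&\s{sub}_i(u,y,q-1)&\Leftarrow\ q>0,\ \mathit{has}(y,\pi(q-1)).
\end{array}
\]
Here $\pi$, $\mathit{has}$ and the membership test are those for $\tau_i$. Then $\s{sub}_i(u,y,|P_{\tau_i}|)$ confirms $u\subseteq y$. Next, for $p=(\vec u,b)\in P_\tau$, add
\[
\begin{array}{rcll}
\s g(v,\vec y,p)&\to&\s g(v,\vec y,p-1)&\Leftarrow\ p>0\\
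\s g(v,\vec y,p)&\to&b&\Leftarrow\ \varphi(v,p),\ \s{sub}_i(u_i,y_i,|P_{\tau_i}|)\text{ for }1\le i\le m.
\end{array}
\]
Apart from $v$, all arguments are light. The term $\lambda\vec y.\s g(v,\vec y,\mathit{last})$ maps $\vec A$ to the set of $b$ for which $\varphi(v,(\vec u,b))$ holds for some $\vec u$ with all $u_i\subseteq A_i$. Its value is therefore the upward closure of $\{p\mid\varphi(v,p)\}$, which by assumption is that set itself. Its cardinality is definable by Lemma~\ref{lem:basic}(3).

\emph{(3) Enumeration.} Order the sets $U\in D_\tau$ by the numbers $\sum_{p\in U}2^p$, and number them consecutively. This extends inclusion. The first and last elements are $\emptyset$ and $P_\tau$, which are definable by (2). The zero test inspects the cardinality.

Let $U\ne\emptyset$, and let $p$ be its point with the least number. We claim that the predecessor of $U$ is
\begin{equation}\label{eq:pred}
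W=\{q\mid\text{every }q'\sqsupseteq q\text{ with number at least $p$ lies in }U\setminus\{p\}\}.
\end{equation}
The set $W$ is upward closed. Since the numbering extends $\sqsubseteq$, the point $p$ is minimal in $U$, so $U\setminus\{p\}$ is upward closed too. It follows that the points of $W$ with number at least $p$ are exactly those of $U\setminus\{p\}$. Hence $W$ precedes $U$.

Let $V\in D_\tau$ precede $U$. The highest-numbered point at which they differ lies in $U$, so it has number at least $p$. If it is not $p$, then $V$ precedes $W$. If it is $p$, then $V$ agrees with $U\setminus\{p\}$ from $p$ onwards, and upward closure of $V$ gives $V\subseteq W$. This proves the claim.

By (1) and Lemma~\ref{lem:basic}(3), the condition in~\eqref{eq:pred} is a definable function of $(U,q)$. So $W$ is definable by (2).
\end{proof}

\subsection{The simulation}

The lemma lets one symbol hold a number of size about $M_\Pi$, but in general not two such numbers. We must therefore simulate memory without ever holding two times at once.

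\begin{theorem}\label{thm:lower}
Every set in $\NLT(M_\Pi)$ is accepted by an AFS with profile $\Pi$.
\end{theorem}

\begin{proof}
Write $M=M_\Pi$ and $L=L_M$, and take a RAM that uses at most $ML^c$ steps and $L^c$ cells. By Lemma~\ref{lem:size}, $L=O(n+\sum_\sigma|P_\sigma|)$, where $\sigma$ ranges over the types in the lists of $\Pi$. A product of sufficiently many copies of $\B_\str$ and of these $P_\sigma$ is thus a light counter $K=\{0,\dots,\kappa\}$ with $\kappa\ge L^c+1$.

For a list $(\sigma_1,\dots,\sigma_a)\in\Pi$, use $D_{\sigma_1}\times\dots\times D_{\sigma_a}\times K$ as a counter of \emph{times}. The initial configuration has time $1$, and $0$ means ``never''. States, symbols, moves and bits are coded as tuples of Booleans, so $\delta$ and $\alpha$ are definable. The initial content $\mathit{init}(i)$ of cell $i\in K$ is definable by walking down $cs$. For times $t\ge1$, define
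\begin{align*}
\mathit{act}(t)&=\delta(\mathit{state}(t),\ \mathit{tape}(t,\mathit{head}(t)),\ \mathit{read}(t))\\
\mathit{state}(t)&=\IF t-1=0\THEN\s{start}\ELSE\mathit{act}(t-1).\mathrm{state}\\
\mathit{head}(t)&=\IF t-1=0\THEN0\ELSE\mathit{head}(t-1)+\mathit{act}(t-1).\mathrm{move}\\
\mathit{tape}(t,i)&=\IF t-1=0\THEN\mathit{init}(i)\ELSE\\
&\qquad\IF i=\mathit{head}(t-1)\THEN\mathit{act}(t-1).\mathrm{symbol}\ELSE\mathit{tape}(t-1,i)\\
\mathit{read}(t)&=\IF\mathit{agr}(t,\kappa)=0\THEN0\ELSE\mathit{act}(\mathit{agr}(t,\kappa)).\mathrm{bit}.
\end{align*}
Here $\mathit{agr}(t,i)$ is to be the latest time before $t$ whose address agrees with the address at time $t$ on the cells below $i$. We also need $\mathit{dif}(t,i)$, the latest time before $t$ whose address agrees on those cells and differs on cell $i$. Both are $0$ if there is no such time. We compute them by
\begin{align*}
\mathit{eq}(t,i)&=\big(\alpha(\mathit{tape}(t,i))=\alpha(\mathit{tape}(\mathit{agr}(t,i),i))\big)\\
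\mathit{agr}(t,i)&=\IF i=0\THEN t-1\ELSE\IF\mathit{agr}(t,i-1)=0\THEN0\ELSE\\
&\qquad\IF\mathit{eq}(t,i-1)\THEN\mathit{agr}(t,i-1)\ELSE\mathit{dif}(\mathit{agr}(t,i-1),i-1)\\
\mathit{dif}(t,i)&=\IF\mathit{agr}(t,i)=0\THEN0\ELSE\\
&\qquad\IF\mathit{eq}(t,i)\THEN\mathit{dif}(\mathit{agr}(t,i),i)\ELSE\mathit{agr}(t,i).
\end{align*}
To check these equations, let $t'=\mathit{agr}(t,i)$. If $t'=0$, then $\mathit{agr}(t,i+1)$ and $\mathit{dif}(t,i)$ are both $0$. Otherwise one of them is $t'$, according to whether the addresses at $t'$ and $t$ agree on cell $i$. The other is the latest time before $t'$ with the same first $i$ address bits as $t'$ and the opposite bit in cell $i$. That time is $\mathit{dif}(t',i)$.

All cells from $\kappa$ onwards are blank. So $\mathit{agr}(t,\kappa)$ is the latest earlier time with the same address, and $\mathit{read}$ is correct.

Evaluation terminates, with the intended results, by induction on $t$. For fixed $t$, treat first $\mathit{state}$, $\mathit{head}$ and $\mathit{tape}$; then $\mathit{agr}$, $\mathit{eq}$ and $\mathit{dif}$ by induction on $i$; and finally $\mathit{read}$ and $\mathit{act}$. Each equation has one time and at most one element of $K$ as parameters. By Lemma~\ref{lem:rec}, all these functions are definable.

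Make one copy of the construction for each list in $\Pi$, and for each copy add
\[
\s{decide}(cs)\to\true\ \Leftarrow\ \mathit{state}(\mathit{last})=\s{accept}.
\]
No copy accepts unless the machine does. For a list attaining the maximum in $M_\Pi(n)$, the last time is at least $ML^c+1$. That copy therefore accepts whenever the machine does.
\end{proof}

\section{Finding normal forms}

For the converse, fix an AFS $\R$ and put $M=M_\R$. Call a quantity \emph{small} if it is at most $L_M^{O(1)}$. We compute $J^*$ at small amortized cost per table entry. As in linear-time Horn satisfiability~\cite{DG}, we propagate changes along dependency lists. Here, however, the dependencies themselves change as the table grows.

An \emph{entry} is an expression $e=f(\vec A)$, where $f$ is defined, each $A_i$ is a value of the appropriate type, and $A_i$ is a singleton at strict positions. The number of entries is at most $M$ times a small factor. Entries with the same symbol are ordered by pointwise inclusion.

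A \emph{table} $T$ is a monotone assignment of a subset of $\B$, of the appropriate sort, to each entry. Taking unions over singletons at the strict positions extends $T$ to an additive interpretation $\widehat T$.

\begin{algorithm}\label{alg}
\textbf{Input:} a string $x$. \textbf{Output:} the set of data terms to which $\s{decide}(\overline x)$ reduces.

Set $T(e)=\emptyset$ for all entries $e$, and put all entries in a queue. While the queue is non-empty:
\begin{enumerate}
\item Remove an entry $e$ and \emph{evaluate} it: compute $V=\Phi(\widehat T)(e)$. Record $e$, with a serial number for this evaluation, as a reader of each entry that is looked up.
\item Add the elements of $V$ to $T(e')$ for every $e'\ge e$.
\item For each entry changed in step 2, empty its list of readers. Enqueue each reader whose record stems from its most recent evaluation, unless it is in the queue already.
\end{enumerate}
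Return $\widehat T_{\s{decide}}(\{\overline x\})$.
\end{algorithm}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg} is correct and can be implemented within the bounds of $\NLT(M_\R)$.
\end{theorem}

\begin{proof}
\emph{Correctness.} Step 2 keeps $T$ monotone, and preserves $\widehat T\le J^*$ because $J^*$ is a monotone interpretation fixed by $\Phi$. Suppose that $e$ is outside the queue after an iteration. Then nothing looked up in its last evaluation has changed since, so $\Phi(\widehat T)(e)\subseteq T(e)$. At termination this holds for all entries. By additivity $\Phi(\widehat T)\le\widehat T$, and hence $\widehat T=J^*$. Lemma~\ref{lem:adequate} gives the stated output.

\emph{Representation.} By Lemma~\ref{lem:size}, $|P_\sigma|$ is small for each lazy argument type $\sigma$, and $|D_\tau|$ is small for each of its inner types $\tau$. We store elements of $D_\sigma$ as bit vectors indexed by $P_\sigma$. Formula~\eqref{eq:pred} enumerates them with small delay. An entry has a description of small length, which serves directly as part of a memory address. Each table, queue or list operation therefore has small cost.

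\emph{One evaluation.} Right-hand sides are $\beta$-normal. Hence each abstraction in them is an argument of a symbol or of a variable, or is the body of another abstraction. Working inwards from the root, we see that every bound variable has an inner type of a lazy argument type. Likewise, the type of every subterm is a sort, or arises from a lazy argument type or one of its inner types by dropping leading arguments. So each subterm has a small number of valuations of the bound variables in scope, and its values have descriptions of small length. The number of matches is small too.

A \emph{site} of $e$ consists of
\begin{itemize}
\item a rule and a match of it with the arguments of $e$;
\item an occurrence of a subterm $g(\vec t\,)$ in its right-hand side, with $g$ defined;
\item a valuation of the bound variables in scope at that occurrence;
\item an element of $\B$, of the appropriate sort, for each strict position of $g$.
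\end{itemize}
The set of sites of $e$ is small and does not depend on $T$. We evaluate bottom-up, making one lookup at every site. The entry looked up has symbol $g$, the values of the $t_i$ at the lazy positions, and the chosen singletons at the strict positions. The value of $g(\vec t\,)$ is the union of the sets found for those choices that lie in the values of the strict $t_i$. One evaluation thus has small cost.

\emph{The number of evaluations.} Fix $e$ and one of its sites. As $T$ grows, so do the values of the $t_i$. The entry looked up at this site can therefore only move upwards. As $T$ is monotone, the set found there can only grow.

Now $e$ re-enters the queue only if an entry looked up in its most recent evaluation has gained an element. In the next evaluation, the set found at the corresponding site is then strictly larger. So if $e$ has $r$ sites, it is evaluated at most $1+r|\B|$ times, which is small.

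\emph{Propagation.} To add $b$ in step 2, search upwards from $e$. Each move adds one point to one lazy argument while keeping it upward closed, and the search stops at entries that already contain $b$.

Every $e'\ge e$ is reachable by such moves: repeatedly add a maximal missing point. If $e'$ lacks $b$, then so does every entry on the way, by monotonicity. So the search reaches every entry that it must change. Each entry has a small number of upward neighbours and gains $b$ at most once. Finally, step 3 processes each reader record at most once.

The total time is therefore $M$ times a small factor, and only a small number of work tape cells is needed.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Pi$ be any profile. A set $S\subseteq\{0,1\}^+$ is accepted by a cons-free AFS with profile $\Pi$ if and only if $S\in\NLT(M_\Pi)$.
\end{theorem}

\begin{proof}
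Combine Theorems~\ref{thm:lower} and~\ref{thm:upper} with~\eqref{eq:profile}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:optimal}
For every profile $\Pi$, some AFS with profile $\Pi$ accepts a set that no RAM decides in time $t(n)$ with $r(n)\ge n$ cells if $t(n)r(n)=o(M_\Pi(n))$. In particular, if $\str$ occurs in $\sigma$, then for every $a\ge0$ the profile $\sigma^{a+1}$ accepts strictly more sets than $\sigma^a$.
\end{corollary}

\begin{proof}
We diagonalize in the manner of Cook and Reckhow~\cite{CR}. Write $M=M_\Pi$. First compute $M(n)$ by enumerating the relevant domains with~\eqref{eq:pred}. Then read the input as a padded description of a RAM, and simulate that RAM on the same input. Keep its work tape in memory, and keep its memory as a binary trie with consecutively numbered nodes.

A simulated step takes $O(r(n))$ operations on words of $O(L_M)$ bits, with a constant that depends on the simulated machine. Stop after $M(n)$ operations, and accept if and only if the simulated machine has rejected. The resulting set lies in $\NLT(M)$, so Theorem~\ref{thm:main} applies to it. Any machine with $tr=o(M)$ is simulated to completion on a sufficiently long padding of its own description, and errs there.

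If $\str$ occurs in $\sigma$, then $|P_\sigma|\ge n$ by induction on $\sigma$. By Lemma~\ref{lem:size}, every fixed power of $n+\log|D_\sigma|$ is then $o(|D_\sigma|)$. So all machines witnessing membership in $\NLT(|D_\sigma|^a)$ satisfy $tr=o(|D_\sigma|^{a+1})$.
\end{proof}

\begin{corollary}\label{cor:first}
For $a\ge0$, first-order AFSs with at most $a$ lazy arguments of sort $\str$ per symbol accept exactly the sets in $\NLT(2^{an})$, that is, those decidable in random-access time $2^{an}n^{O(1)}$.
\end{corollary}

\begin{proof}
We have $|D_\str|=\Theta(2^n)$, while the other sorts have domains of constant size. Apply Theorem~\ref{thm:upper}, and Theorem~\ref{thm:lower} with the profile $\str^a$.
\end{proof}

The case $a=0$ is P, and the union over $a$ is $\mathrm{E}^1\TIME$. At second order, with the constants of Example~\ref{ex:sizes}, the profile $(\str\Rightarrow\bool)^a$ for $a\ge1$ gives exactly random-access time $\Ded(n+1)^{2a}\,2^{O(n)}$.

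If the number of arguments is left unbounded, the machine model ceases to matter. Say that an AFS has \emph{width at most $w$} if every type of order one among its argument types and their inner types has at most $w$ arguments of sort $\str$.

\begin{corollary}\label{cor:width}
For $k\ge2$ and $w\ge1$, the AFSs of order at most $k$ and width at most $w$ accept exactly the sets in
\[
\bigcup_{c\in\mathbb N}\TIME\big(\exp_2^{k-1}(c\,\sqrt n\;2^{wn})\big).
\]
\end{corollary}

\begin{proof}
Put $g=\sqrt n\,2^{wn}$. Consider a type $\sigma$ of order at most one, with $w'\le w$ string arguments and result sort $\iota$. Then $|D_\sigma|=\Ded(w'n+O(1))^{|\B_\iota|}$, so Kleitman's estimate gives $\log|D_\sigma|=O(g)$. By $\log|D_\sigma|\le|P_\sigma|$ and induction, each argument type of order at most $j$, where $j\ge1$, has $|D_\sigma|\le\exp_2^j(O(g))$. The upper bound follows from Theorem~\ref{thm:upper} and~\eqref{eq:ram}.

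For the lower bound, let $\rho$ have $w$ string arguments and result sort $\str$. Then $\log|D_\rho|=\Theta(g)$. For $k=2$, use the profile $\rho^a$ with $a$ large.

For $k\ge3$, let $\tau_2$ have $a$ arguments of type $\rho$ and result sort $\bool$, and put $\tau_{j+1}=\tau_j\Rightarrow\bool$. For large $n$, Lemma~\ref{lem:size} gives
\[
\log|D_{\tau_2}|\ge|D_\rho|^{a/3}\qquad\text{and}\qquad\log|D_{\tau_{j+1}}|\ge|D_{\tau_j}|^{1/3}.
\]
Hence $|D_{\tau_{k-1}}|\ge\exp_2^{k-1}(\varepsilon ag)$ for large $n$, with $\varepsilon>0$ independent of $a$. Use the profile $\{(\tau_{k-1})\}$ with $a$ large. In both cases, Theorem~\ref{thm:lower} and~\eqref{eq:ram} give an AFS of the required order and width.
\end{proof}

These classes increase strictly with $w$ by the time hierarchy theorem, and their union is $\mathrm{E}^k\TIME$. Together with Corollary~\ref{cor:first} and Remark~\ref{rem:general}, this recovers the main theorem of~\cite{KS16}.

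\section{Changing the restrictions}

So far, evaluation has been unrestricted. A step is \emph{innermost} if no proper subterm of the contracted redex is a redex. Subterms include those under $\lambda$. An AFS \emph{accepts $x$ under innermost evaluation} if $\s{decide}(\overline x)$ reduces to $\true$ by innermost steps.

\begin{theorem}\label{thm:innermost}
For every $k\ge2$, the sets accepted under innermost evaluation by cons-free AFSs of order at most $k$ are exactly the recursively enumerable sets.
\end{theorem}

The idea is to nest many binders and instantiate them one after another. Innermost evaluation forces a rule to fire as soon as its arguments are ready. Overlapping rules can therefore detect whether two terms become data at the same moment, and this lets bound variables act as clock ticks. The effect resembles name creation with equality tests, which also makes Boolean programs undecidable~\cite{Kobayashi}, but no such primitive is available here.

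\begin{proof}
Accepted sets are clearly recursively enumerable. Conversely, every recursively enumerable set is accepted by a non-deterministic two-counter machine with one-way input~\cite{Minsky,HU}. Each transition $q\to q'$ of such a machine reads a letter, increments a counter, decrements a positive counter, or checks that a counter is zero. The machine starts in $q_0$ with both counters zero, and accepts if it can reach $q_f$ having read all its input.

In the following AFS, $cs$ has sort $\str$, the variables $F$ and $G$ have type $\bool\Rightarrow\bool$, and all other variables have sort $\bool$. The abbreviations of Section~4 are no longer in force.
\[
\begin{array}{rcl}
\s{decide}(cs)&\to&\s{gen}(cs,\lambda z.\false,\false)\\
\s{gen}(cs,G,y')&\to&\s{fire}(\lambda y.\,\s{gen}(cs,\ \lambda z.\,\s{pick}(\s{sync}(z,y),y',G\cdot z),\ y))\\
\s{gen}(cs,G,y)&\to&\s{run}_{q_0}(cs,G,y,y,y,y)\\
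\s{fire}(F)&\to&F\cdot\true
\end{array}
\]
\[
\begin{array}{rclcrcl}
\s{sync}(\true,\true)&\to&\true&&\s{pick}(\true,u,v)&\to&u\\
\s{sync}(\true,v)&\to&\false&&\s{pick}(\false,u,v)&\to&v\\
\s{sync}(u,\true)&\to&\false&&\s{both}(\true,\true)&\to&\true\\
\s{geq}(G,u,v)&\to&\s{sync}(u,v)&&\s{geq}(G,u,v)&\to&\s{geq}(G,u,G\cdot v)
\end{array}
\]
The last four arguments of $\s{run}_q$ record the numbers of increments and decrements of each counter. For a transition $q\to q'$, add the appropriate rule below. We display only the pair $u,v$ belonging to the counter concerned; the other pair is passed on unchanged.
\[
\begin{array}{lrcl}
\text{read }c:&\s{run}_q(c(cs),G,u,v)&\to&\s{run}_{q'}(cs,G,u,v)\\
\text{increment}:&\s{run}_q(cs,G,u,v)&\to&\s{run}_{q'}(cs,G,G\cdot u,v)\\
\text{decrement}:&\s{run}_q(cs,G,u,v)&\to&\s{both}(\s{geq}(G,u,G\cdot v),\ \s{run}_{q'}(cs,G,u,G\cdot v))\\
\text{zero}:&\s{run}_q(cs,G,u,v)&\to&\s{both}(\s{sync}(u,v),\ \s{run}_{q'}(cs,G,u,v))
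\end{array}
\]
Finally, add $\s{run}_{q_f}(\rhd,G,u,v)\to\true$. This AFS is cons-free and has order two.

\emph{The shape of a reduction.} In an innermost reduction to normal form, all arguments of a redex are normalized before it is contracted. Such a reduction of $\s{decide}(\overline x)$ thus uses the recursive rule for $\s{gen}$ some number $m\ge0$ of times, and reaches
\[
\s{fire}(\lambda y_m.\cdots\s{fire}(\lambda y_1.\,\s{run}_{q_0}(\overline x,\lambda z.\Delta_1(z),y_1,y_1,y_1,y_1))\cdots).
\]
Here $y_{m+1}$ stands for $\false$, and
\[
\Delta_{m+1}(t)=\false,\qquad \Delta_i(t)=\s{pick}(\s{sync}(t,y_i),\,y_{i+1},\,\Delta_{i+1}(t))\quad(1\le i\le m).
\]
Put $S_0=y_1$ and $S_{j+1}=\Delta_1(S_j)$. These terms are normal and differ from $\true$.

Next, the $\s{run}$ term is normalized. This chooses a path of transitions without regard to the counter conditions. After $i$ increments and $j$ decrements of a counter, its pair of arguments is $S_i,S_j$. A zero transition then leaves the \emph{check} $\s{sync}(S_i,S_j)$. A decrement leaves a check $\s{sync}(S_i,S_{j'})$ for a freely chosen $j'>j$. The normal form is
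\[
\s{both}(\chi_1,\s{both}(\chi_2,\dots\s{both}(\chi_r,t)\dots)),
\]
where the $\chi_i$ are the checks. The term $t$ is $\true$ if the path has ended with the rule for $q_f$. Otherwise $t$ is a $\s{run}$ term that remains stuck for ever, since only its first argument is ever matched.

The remainder of the reduction consists of \emph{phases} $1,\dots,m$. Phase $i$ contracts one $\s{fire}$, substitutes $\true$ for $y_i$, and normalizes the result. It must be completed before the next $\s{fire}$ is contracted.

\emph{Timing.} Let $t\ne\true$ be a normal term built from the $y_i$, $\false$, $\s{sync}$ and $\s{pick}$. Let $\Ring(t)$ be the set of $i$ such that, in some execution of the phases on $t$, the term first becomes $\true$ in phase $i$. Each phase terminates, since the rules involved shrink terms. The arguments of a compound term evolve independently, and its root must be contracted in the first phase in which their normal forms make it a redex.

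We have $\Ring(y_i)=\{i\}$ for $i\le m$, and $\Ring(\false)=\emptyset$. The root of $\s{sync}(t,t')$ is contracted in the first phase in which either argument becomes $\true$. The result can be $\true$ exactly if both arguments have done so. Hence
\begin{equation}\label{eq:sync}
\Ring(\s{sync}(t,t'))=\Ring(t)\cap\Ring(t').
\end{equation}
We claim, by downward induction on $i$, that
\begin{equation}\label{eq:delay}
\Ring(\Delta_i(t))=\{h+1\mid h\in\Ring(t),\ i\le h<m\}.
\end{equation}
This is clear for $i=m+1$. For $i\le m$, the subterm $\s{sync}(t,y_i)$ is contracted by phase $i$ at the latest, and there are two cases.
\begin{itemize}
\item It can yield $\true$ exactly if $i\in\Ring(t)$. Then $\s{pick}$ returns $y_{i+1}$, which becomes $\true$ in phase $i+1$ if $i<m$, and never otherwise.
\item It can always yield $\false$. Then $\s{pick}$ returns the current reduct of $\Delta_{i+1}(t)$. By the induction hypothesis, that term cannot become $\true$ before phase $i+2$. So this case contributes exactly $\Ring(\Delta_{i+1}(t))$.
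\end{itemize}
This proves~\eqref{eq:delay}. Consequently $\Ring(S_j)=\{j+1\}$ for $j<m$, and $\Ring(S_j)=\emptyset$ otherwise. By~\eqref{eq:sync}, a check $\s{sync}(S_i,S_j)$ can become $\true$ if and only if $i=j<m$.

\emph{Conclusion.} The whole term can become $\true$ exactly if the path reaches $q_f$ with the input read and every check can become $\true$. In that case each zero transition has $i=j$ and each decrement has $i>j$, so the path is an accepting computation. Conversely, given an accepting computation, take $m$ larger than its number of increments and choose $j'=i$ at each decrement. Then all checks can succeed.
\end{proof}

With the usual definition of innermost reduction, the conjecture of~\cite{KS16} thus fails at every order above one, and no time bound of any kind can replace it.

\section{Future work}

Theorem~\ref{thm:main} determines the power of unrestricted cons-free rewriting for every profile of simple types. It would be interesting to extend it to product types, where pairs of unevaluated terms create further levels of sets~\cite{KS16,KS17}. Theorem~\ref{thm:innermost} relies on reduction under binders, and we have not classified AFSs under the weak innermost strategy, which forbids such steps. Nor do our results address the question, raised in~\cite{KS16}, of which restrictions on cons-free rules capture non-deterministic time classes.

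\end{document}
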